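\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\diag}{\operatorname{diag}}

\title[Borel cross-sections and transversals]{Borel cross-sections and transversals for non-metrizable compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $H$ be a closed subgroup of a locally compact group $G$. Feldman and Greenleaf showed in 1968 that $H$ has a Borel transversal if it is metrizable. We prove in ZFC that this hypothesis cannot be dropped, even for compact abelian $G$ of weight $\aleph_1$. Moreover, we prove that a compact group has a Borel cross-section in every compact group containing it if and only if it is metrizable. For Borel transversals the answer is different: they can fail to exist for every compact $H$ whose weight has uncountable cofinality, but they exist in every compact $G$ when the weight of $H$ is a strong limit cardinal of countable cofinality. As an application, the existence of a Borel transversal for $\{\pm1\}^{\aleph_\omega}$ in $\T^{\aleph_\omega}$ is independent of ZFC.
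\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a locally compact group, $H$ a closed subgroup and $\pi\colon G\to G/H$ the quotient map. A \emph{cross-section} for $H$ is a map $\sigma\colon G/H\to G$ with $\pi\circ\sigma={\rm id}$. A \emph{transversal} is a subset of $G$ that meets every left coset in exactly one point. Throughout, the Borel sets form the $\sigma$-algebra generated by the open sets, and a map is Borel if preimages of open sets are Borel. For second countable $G$, a cross-section is Borel if and only if its image is, and such cross-sections exist by a lemma of Mackey \cite{Mackey}. For general $G$ the two requirements have to be studied separately.

Feldman and Greenleaf \cite{FG} proved that a Borel transversal exists for arbitrary $G$ as soon as $H$ is metrizable. This left the problem of whether any hypothesis on $H$ is needed. Later work removed the hypothesis at the price of a weaker notion of measurability. Kupka \cite{Kupka} found cross-sections which are measurable in the sense of measure theory, and Graf--M\"agerl \cite{GM} found Baire measurable sections for all surjective homomorphisms of compact groups; see also Kehlet \cite{Kehlet}. To our knowledge, the problem has remained open both for Borel transversals and for Borel cross-sections.

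The difficulty is already visible for the squaring map of a torus $\T^\kappa$, whose kernel is $\{\pm1\}^\kappa$. Choosing square roots in a half-open arc, one coordinate at a time, gives a Baire measurable cross-section. Its image is a half-open cube, and it is folklore that such a cube is not Borel when $\kappa$ is uncountable. The question is whether a choice that mixes the coordinates can do better. We show that it never can for cross-sections, while for transversals this depends on $\kappa$.

We write $w(H)$ for the weight of $H$, with the convention that finite groups have weight $\aleph_0$. Our main results are as follows.

\begin{theorem}\label{thm section}
A compact group $H$ is metrizable if and only if it has a Borel cross-section in every compact group that contains it as a closed subgroup.
\end{theorem}

Recall that $\kappa$ is a strong limit cardinal if $2^\lambda<\kappa$ for all $\lambda<\kappa$. The first two strong limit cardinals of countable cofinality are $\aleph_0$ and $\beth_\omega$.

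\begin{theorem}\label{thm transversal}
Let $H$ be a compact group of weight $\kappa$.
\begin{enumerate}
\item Suppose that $\cf\kappa>\aleph_0$, or that $\kappa>\aleph_0$ and Martin's axiom ${\rm MA}_\kappa$ holds. Then $H$ is a closed subgroup of a compact connected group of weight $\kappa$ in which it has no Borel transversal.
\item Suppose that $\kappa$ is a strong limit cardinal of countable cofinality. Then $H$ has a Borel transversal in every compact group that contains it as a closed subgroup.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor main}
The subgroup $\{\pm1\}^{\aleph_1}$ of $\T^{\aleph_1}$ has neither a Borel transversal nor a Borel cross-section. Under the generalized continuum hypothesis, a compact group $H$ has a Borel transversal in every compact group containing it if and only if $\cf w(H)=\aleph_0$.
\end{corollary}

A related result is the construction of common Borel transversals in Polish groups by Ando and Thom \cite{AT}. They compare closed subgroups in Lie quotients, where dimension and number of components decide the matter. They then label all fibres of a quotient map in one uniform Borel way and pick points according to their labels. We use the same count of dimension and components in Lemma \ref{lem labels}, which is the heart of Theorem \ref{thm transversal}(2). The finiteness supplied by Lie quotients lets us find in every fibre a point that carries a prescribed label and only finitely many others. The negative results are related to the remark in \cite{AT} that the circle has no closed transversal in ${\rm SU}(2)$. We show that a Borel choice forces a continuous one after few coordinates have been fixed, and exclude the latter in Lie quotients. For transversals, the first of these steps adapts the proof of Choquet's capacitability theorem \cite{Choquet}.

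In the last section we determine which products of metrizable pairs have Borel cross-sections, and we treat the weight $\aleph_\omega$. Standard facts on weights and Borel sets are collected in the appendix.

\section{The splitting condition}

In this section we isolate the topological obstruction behind both negative results, and we show that every non-metrizable compact group can be embedded so that the obstruction is present.

A closed subgroup $H$ of a compact group $G$ has a continuous cross-section $\sigma$ if and only if there is a continuous map $v\colon G\to H$ with $v(gh)=v(g)h$ for $g\in G$, $h\in H$. The two are related by $\sigma(gH)=gv(g)^{-1}$. We need a weak form of this property.

Let $G=\prod_{i\in I}K_i$ be a product of compact metrizable groups. For $J\subset I$ put $G_J=\prod_{i\in J}K_i$, let $p_J\colon G\to G_J$ be the projection, and let $N_J$ be its kernel.

\begin{definition}
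A closed subgroup $H\le G$ \emph{splits outside} $J$ if for every finite $F\subset I$ there is a continuous map $u\colon N_J\to p_F(H)$ such that
\[u(nz)=u(n)p_F(z),\qquad n\in N_J,\ z\in H\cap N_J.\]
\end{definition}

\begin{lemma}\label{lem product}
Let $L_i\le K_i$ be closed subgroups. If $\prod_iL_i$ splits outside $J$, then $L_i$ has a continuous cross-section in $K_i$ for every $i\notin J$.
\end{lemma}

\begin{proof}
Take $F=\{i\}$ and restrict $u$ to $K_i\subset N_J$.
\end{proof}

\begin{proposition}\label{prop embedding}
Let $H$ be a compact group of weight $\kappa>\aleph_0$. Then $H$ embeds in a product $G=\prod_{i\in I}K_i$ of special unitary groups with $|I|=\kappa$, in such a way that $p_i(H)\ne K_i$ for all $i$ and $H$ does not split outside any $J$ with $|J|<\kappa$.
\end{proposition}

We will use the structure theorem for the identity component $H^\circ$, see \cite[Theorem 9.24]{HM}. There are a compact connected abelian group $C$, simply connected simple compact Lie groups $S_a$ $(a\in A)$, and a continuous surjective homomorphism
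\[\varphi\colon C\times\prod_{a\in A}S_a\to H^\circ\]
with totally disconnected kernel. It maps $\prod_aS_a$ onto the commutator subgroup $[H^\circ,H^\circ]$, which is therefore closed. The quotient of $H^\circ$ by its centre is $\prod_a{\rm Ad}(S_a)$, where ${\rm Ad}(S_a)$ is $S_a$ modulo its centre. We also use that $\pi_3(S_a)\cong\Z$, see \cite{Bott}.

\begin{proof}[Proof of Proposition \ref{prop embedding}]
Let $(\rho_i)_{i\in I}$ list the irreducible unitary representations of $H$ up to equivalence, so that $|I|=\kappa$. Put $K_i={\rm SU}(2\dim\rho_i+1)$ and embed $H$ in $G$ by the maps
\[h\mapsto\diag\bigl(\rho_i(h),\rho_i(h),\det\rho_i(h)^{-2}\bigr)\in K_i .\]
Clearly $p_i(H)\neq K_i$. Assume that $H$ splits outside $J$, where $\lambda=|J|+\aleph_0<\kappa$, and put $Z=H\cap N_J$. Then $Z$ is normal in $H$, and $w(H/Z)\le\lambda$ because $H/Z$ embeds in $G_J$. We will show that $w(Z)\le\lambda$, which gives the contradiction $w(H)\le\lambda$.

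For finite $F\subset I$, let $L=p_F(H)$ and let $u\colon N_J\to L$ be as in the definition. After a left translation we have $u(1)=1$, so $u=p_F$ on $Z$. Since $N_J$ is connected, $u$ takes values in $L^\circ=p_F(H^\circ)$.

First we show that $Z\subset[H^\circ,H^\circ]$. Let $\chi\colon L^\circ\to\T$ be a character. The space $N_J$ is simply connected and locally path connected, so $\chi\circ u=\exp(\sqrt{-1}\,\theta)$ for a continuous $\theta\colon N_J\to\R$. For $z\in Z$, the continuous function $n\mapsto\theta(nz)-\theta(n)$ takes values in a coset of $2\pi\Z$, and hence is a constant $c(z)$. The map $c$ is a continuous homomorphism from a compact group to $\R$, so it vanishes. Thus $\chi(p_F(Z))=1$ for all $\chi$, that is, $p_F(Z)\subset[L^\circ,L^\circ]=p_F([H^\circ,H^\circ])$. As $F$ is arbitrary and $[H^\circ,H^\circ]$ is closed, the claim follows.

Next we show that $Z$ is central in $H^\circ$. Otherwise $Z$ fails to commute with some $\varphi(S_a)$. The closure of $[Z,\varphi(S_a)]$ is then a non-trivial connected normal subgroup of $\varphi(S_a)$ contained in $Z$, so $\varphi(S_a)\subset Z$. Write $\varphi_a\colon S_a\to N_J$ for the restriction of $\varphi$, and choose $F$ such that $p_F\circ\varphi_a$ is non-trivial. Its image is a simple normal subgroup of $L^\circ$. The adjoint action on the Lie algebra of this subgroup gives a homomorphism $q\colon L^\circ\to{\rm Ad}(S_a)$ for which
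\[q\circ u\circ\varphi_a=q\circ p_F\circ\varphi_a\colon S_a\to{\rm Ad}(S_a)\]
is the covering map. It therefore induces an isomorphism of the infinite cyclic groups $\pi_3$. On the other hand, $S_a$ is perfect, so each coordinate of $\varphi_a$ has the form $\diag(\rho,\rho,1)$. This is the pointwise product of $\diag(\rho,1,1)$ and $\diag(1,\rho,1)$. These two maps are conjugate by a unitary matrix and hence homotopic, and pointwise multiplication induces addition on $\pi_3$. Thus $\varphi_a$ maps $\pi_3(S_a)$ into $2\pi_3(N_J)=\prod_{i\notin J}2\pi_3(K_i)$, a contradiction.

It follows that $\prod_a{\rm Ad}(S_a)$ is a quotient of $H^\circ/Z$, whence $|A|\le\lambda$. Since $Z$ lies in a quotient of $\prod_aS_a$, we get $w(Z)\le\lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm section}}

We begin with the known direction, which is the compact case of \cite{FG}, and include the short argument.

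\begin{lemma}\label{lem metrizable}
A closed metrizable subgroup $H$ of a compact group $G$ has a Borel cross-section whose image is Borel.
\end{lemma}

\begin{proof}
Choose a closed normal subgroup $N$ with $G/N$ metrizable and $N\cap H=1$. Let $\sigma_0\colon G/NH\to G/N$ be a Borel right inverse of the quotient map. The map $g\mapsto(gH,gN)$ is a homeomorphism of $G$ onto the set of pairs in $G/H\times G/N$ with equal images in $G/NH$. Hence $gH\mapsto(gH,\sigma_0(gNH))$ defines a cross-section, which is Borel by Lemma \ref{lem pair}. Its image is the Borel set $\{g\mid gN=\sigma_0(gNH)\}$.
\end{proof}

The converse rests on the following statement.

\begin{proposition}\label{prop section}
Let $G=\prod_{i\in I}K_i$ be an uncountable product of compact metrizable groups, and let $H$ be a closed subgroup with $p_i(H)\neq K_i$ for all $i$. If $H$ has a Borel cross-section, then $H$ splits outside a countable set.
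\end{proposition}

We argue by contradiction. Until the end of the proof, $\sigma$ is a Borel cross-section and $H$ splits outside no countable set. The map $s=\sigma\circ\pi\colon G\to G$ is Borel and satisfies
\[s(x)\in xH,\qquad s(xh)=s(x)\qquad(x\in G,\ h\in H).\]
We will build, in $\omega_1$ steps, a compact subset of $G$ in which the $s$-preimage of a closed set lacks the Baire property. The next lemma is the successor step. For $y\in G_J$ we write $[y]=p_J^{-1}(y)$.

\begin{lemma}\label{lem step}
Let $J\subset I$ be countable and let $B\subset G_J$ be compact and non-empty. There are a countable set $J'\supset J$, a compact set $B'\subset G_{J'}$ projecting onto $B$, and a closed set $D\subset G$ with the following properties.
\begin{enumerate}
\item[(a)] Dense open subsets of $B$ have dense preimages in $B'$.
\item[(b)] There is a dense $G_\delta$-subset $E$ of $B'$ with $s([y'])\subset D$ for all $y'\in E$.
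\item[(c)] Every $y\in B$ has an extension $y'\in B'$ with $s([y'])\subset D$.
\item[(d)] The set of $y\in B$ having an extension $y'\in B'$ with $s([y'])\cap D=\emptyset$ is non-meagre in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite $F$ witnessing that $H$ does not split outside $J$, and let $f=p_F\circ s$. Apply Lemma \ref{lem generic} to $f$ on $B\times G_{I\setminus J}$. We obtain a countable $J_1\supset J$, a dense $G_\delta$-subset $E_1$ of $B_1=B\times G_{J_1\setminus J}$, and a continuous $f_1\colon E_1\to G_F$ such that $f$ equals $f_1(y_1)$ on $[y_1]$ for all $y_1\in E_1$. Fix a countable base of $G_F$. For a basic set $U$, let $C_U$ be the closure of $f_1^{-1}(U)$ in $B_1$. Since $E_1$ is dense, $C_U$ is the closure of an open subset of $B_1$.

By the Kuratowski--Ulam theorem, the section $(E_1)_y$ is comeagre in $G_{J_1\setminus J}$ for comeagre many $y\in B$. We claim that over each such $y$ there is a point of $C_U\cap C_V$, for some basic $U,V$ with disjoint closures. If not, the closure of the graph of $f_1(y,\cdot)$ contains exactly one point over each point of $G_{J_1\setminus J}$, so it is the graph of a continuous map. Then $f$ agrees with a continuous map $\psi\colon[y]\to G_F$ on a comeagre subset of $[y]$. The relations
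\[\psi(x)\in p_F(x)p_F(H),\qquad\psi(xz)=\psi(x)\]
hold for comeagre many $x\in[y]$ when $z\in H\cap N_J$ is fixed, and hence for all $x\in[y]$. Now fix $g\in[y]$. The map $u(n)=\psi(gn)^{-1}p_F(gn)$ from $N_J$ to $p_F(H)$ is continuous and satisfies $u(nz)=u(n)p_F(z)$. This contradicts the choice of $F$ and proves the claim.

By Baire's theorem there are $U,V$ with disjoint closures such that the projection of the compact set $C_U\cap C_V$ to $B$ has non-empty interior. Let $B_0$ be the closure of this interior, and let $d\colon B_0\to C_U\cap C_V$ be a Borel right inverse of the projection. By Lemma \ref{lem pair}, the map $(y,x)\mapsto f(d(y),x)$ on $B_0\times G_{I\setminus J_1}$ is Borel. We apply Lemma \ref{lem generic} to it, followed by the Kuratowski--Ulam theorem. This gives a countable $J_2\supset J_1$ such that comeagre many $y\in B_0$ have an extension
\[y_2\in(C_U\cap C_V)\times G_{J_2\setminus J_1}\]
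for which $f$ is constant on $[y_2]$. The constant lies outside $\overline U$ or outside $\overline V$. Exchanging $U$ and $V$ if necessary, we may assume that it lies outside $\overline U$ for a set of $y$ that is non-meagre in $B_0$, and hence in $B$.

Pick $i\in I\setminus J_2$ and $b\in K_i\setminus p_i(H)$. Put $J'=J_2\cup\{i\}$ and
\begin{align*}
B'&=\bigl(B\times G_{J_2\setminus J}\times\{1\}\bigr)\cup\bigl(C_U\times G_{J_2\setminus J_1}\times\{b\}\bigr),\\
D&=\{x\in G\mid x_i\in p_i(H)\text{ or }p_F(x)\in\overline U\}.
\end{align*}
If $x_i=1$, then $s(x)_i\in p_i(H)$ and so $s(x)\in D$. If $x_i=b$, then $s(x)_i\notin p_i(H)$, so $s(x)\in D$ if and only if $f(x)\in\overline U$.

The first piece of $B'$ gives (c), and the points $(y_2,b)$ give (d). For (b), let $E$ be the union of the first piece and $f_1^{-1}(U)\times G_{J_2\setminus J_1}\times\{b\}$. Finally, (a) holds because both pieces are closures of open subsets of a product of $B$ with another space.
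\end{proof}

\begin{proof}[Proof of Proposition \ref{prop section}]
Start with $J_0=\emptyset$ and the one-point space $B_0$. For $\alpha<\omega_1$, apply Lemma \ref{lem step} to $(J_\alpha,B_\alpha)$ and call the resulting objects $J_{\alpha+1}$, $B_{\alpha+1}$, $D_\alpha$ and $E_\alpha\subset B_{\alpha+1}$. For a limit ordinal $\alpha\le\omega_1$, let $J_\alpha=\bigcup_{\gamma<\alpha}J_\gamma$, and let $B_\alpha$ consist of the points of $G_{J_\alpha}$ whose restriction to $J_\gamma$ lies in $B_\gamma$ for all $\gamma<\alpha$. Let $X\subset G$ be the copy of $B_{\omega_1}$ obtained by setting all remaining coordinates equal to $1$. The set
\[A=X\cap s^{-1}\Bigl(\bigcap_{\alpha<\omega_1}D_\alpha\Bigr)\]
is Borel in the compact space $X$. We record three facts.

(i) \emph{Every $y\in B_\alpha$ extends to a point $x\in X$ with $s(x)\in D_\gamma$ for all $\gamma\ge\alpha$.} Indeed, use (c) at successor steps and take unions at limits. In particular, all projections $B_\beta\to B_\alpha$ are onto.

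(ii) \emph{For $\alpha\le\beta$, dense open subsets of $B_\alpha$ have dense preimages in $B_\beta$.} This follows by induction on $\beta$. At successors we use (a). At a limit $\beta$ we use surjectivity and the fact that the open sets pulled back from earlier levels form a base of $B_\beta$.

(iii) \emph{Every comeagre subset of $X$ contains the preimage of a dense $G_\delta$-subset of $B_\alpha$ for all sufficiently large $\alpha<\omega_1$.} By (ii), it suffices to find one such $\alpha$ for each dense open set $W\subset X$. Fix a countable base of $B_\beta$ for each $\beta<\omega_1$. For each non-empty basic $V\subset B_\beta$ there are $\gamma<\omega_1$ and a non-empty open subset of $B_\gamma$ whose preimage in $X$ lies both in $W$ and over $V$. Let $h(\beta)<\omega_1$ bound these countably many $\gamma$, and let $\alpha$ be a countable limit ordinal closed under $h$. Then the open subsets of $B_\alpha$ whose preimages lie in $W$ have dense union, as required.

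Now let $O\subset X$ be open and non-empty, and let $R\subset X$ be comeagre. For large $\alpha<\omega_1$, the set $O$ contains the preimage of a non-empty open $O_\alpha\subset B_\alpha$, and $R$ contains the preimage of a dense $G_\delta$-set $R_\alpha\subset B_\alpha$. By (ii) and Baire's theorem, there is $y\in O_\alpha\cap R_\alpha$ whose restriction to $J_{\gamma+1}$ lies in $E_\gamma$ for all $\gamma<\alpha$. By (b), the extension of $y$ given by (i) lies in $A\cap O\cap R$. Hence $A$ is non-meagre in every non-empty open subset of $X$. Since $A$ has the Baire property, it is comeagre.

By (iii), $A$ contains the preimage of a dense $G_\delta$-subset of some $B_\alpha$. By (d), some point of this subset has an extension $y'\in B_{\alpha+1}$ with $s([y'])\cap D_\alpha=\emptyset$. Any point of $X$ over $y'$ then lies both in $A$ and outside $A$. This is the desired contradiction.
\end{proof}

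\begin{proof}[Proof of Theorem \ref{thm section}]
If $H$ is metrizable, apply Lemma \ref{lem metrizable}. If it is not, then by Proposition \ref{prop section} it has no Borel cross-section in the group given by Proposition \ref{prop embedding}.
\end{proof}

\section{Proof of Theorem \ref{thm transversal}}

For the first part, we show that a Borel transversal contains a compact set that represents many cosets.

\begin{proposition}\label{prop transversal}
Let $G=\prod_{i\in I}K_i$ be a product of $\kappa>\aleph_0$ compact metrizable groups, and assume that $\cf\kappa>\aleph_0$ or that ${\rm MA}_\kappa$ holds. If a closed subgroup $H$ has a Borel transversal, then it splits outside some $J$ with $|J|<\kappa$.
\end{proposition}

\begin{proof}
Put $\theta=\kappa$ if $\cf\kappa>\aleph_0$, and $\theta=\aleph_1$ otherwise. Call a closed subset of $G$ \emph{thick} if it contains a coset of some $N_J$ with $|J|<\theta$. Call a subset of $G$ \emph{small} if it is covered by $\kappa$ closed sets that are not thick. A union of $\kappa$ small sets is small.

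We claim that $G$ is not small. Let $D_\xi$ $(\xi<\kappa)$ be closed and not thick. If $\cf\kappa>\aleph_0$, we build an increasing chain of points $y_\xi\in G_{J_\xi}$ with $|J_\xi|\le|\xi|+\aleph_0<\kappa$, starting from $J_0=\emptyset$ and taking unions at limits. Since $D_\xi$ is closed and does not contain $[y_\xi]$, fixing finitely many more coordinates gives $y_{\xi+1}$ with $[y_{\xi+1}]\cap D_\xi=\emptyset$. A common extension of all $y_\xi$ lies in no $D_\xi$. In the other case, note that each $D_\xi$ is nowhere dense. Under ${\rm MA}_\kappa$, a compact Hausdorff space with the countable chain condition is not a union of $\kappa$ nowhere dense sets \cite[Chapter II]{Kunen}. This proves the claim.

Let $T$ be a Borel transversal. By Lemma \ref{lem suslin}, there are compact sets $C_v$, indexed by the finite sequences in $\kappa$, such that $T=\bigcup_{t\in\kappa^\N}\bigcap_nC_{t|n}$. Let $T_v$ be the same union taken over the $t$ that extend $v$. Then $T_vH$ is the union of the $\kappa$ sets $T_{v^\frown\xi}H$, and $T_\emptyset H=G$ is not small. So we can choose $t\in\kappa^\N$ recursively such that no $T_{t|n}H$ is small.

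Put $C^n=\bigcap_{k\le n}C_{t|k}$ and $C=\bigcap_nC^n\subset T$. The compact set $C^nH$ contains $T_{t|n}H$, so it is thick, say $g_nN_{J_n}\subset C^nH$ with $|J_n|<\theta$. The set $J=\bigcup_nJ_n$ has size less than $\theta$, because $\cf\theta>\aleph_0$. If $g$ is a cluster point of $(g_n)$, then
\[gN_J\subset\bigcap_nC^nH=CH,\]
where the equality holds by compactness.

As $C$ lies in a transversal, multiplication $C\times H\to CH$ is a continuous bijection of compact spaces, and hence a homeomorphism. The second coordinate $v\colon CH\to H$ of its inverse satisfies $v(xh)=v(x)h$. The maps $u(n)=p_F(v(gn))$ show that $H$ splits outside $J$.
\end{proof}

We turn to the second part. The next lemma says that if the fibres are large enough, then an arbitrary subset of a quotient, however irregular, can be recorded by a Borel set upstairs. It is loosely analogous to the Borel parametrization of fibres in \cite[Section 3]{AT}.

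\begin{lemma}\label{lem labels}
Let $G$ be a compact group and let $Z\le N$ be closed subgroups, with $N$ normal in $G$. Let $\lambda$ be a cardinal with $w(G/N)\le\lambda<w(Z)$, and let $Y\subset G$ be a non-empty union of at most $\lambda$ cosets of $N$. Then there are a closed normal subgroup $M\le N$ of $G$ with $w(G/M)\le\lambda$ and a Borel set $R=RM\subset Y$ that meets every coset $gZ\subset Y$.
\end{lemma}

\begin{proof}
Choose recursively continuous homomorphisms $q_\alpha\colon G\to L_\alpha$ $(\alpha<\lambda)$ onto compact Lie groups such that
\[q_\alpha(Z_\alpha)\neq1,\qquad\text{where }Z_\alpha=Z\cap\bigcap_{\beta<\alpha}\ker q_\beta .\]
This is possible because $Z_\alpha=1$ would imply $w(Z)\le\lambda$. Put $M=N\cap\bigcap_\alpha\ker q_\alpha$.

Lie groups have no small subgroups. Hence $L_\alpha$ has an open cover $(V_{\alpha,k})_{k\in\N}$ such that no $V_{\alpha,k}$ contains a coset of a non-trivial subgroup. We call
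\[\Lambda_k(x)=\{\alpha<\lambda\mid q_\alpha(x)\in V_{\alpha,k}\}\]
the set of $k$-labels of $x\in G$. Write $Y=\bigcup_{\alpha<\lambda}a_\alpha N$, allowing repetitions. Let $R$ be the set of $x\in G$ such that, for some $k$, the set $\Lambda_k(x)$ is finite and $x\in a_\alpha N$ for some $\alpha\in\Lambda_k(x)$. Clearly $R=RM\subset Y$.

To see that $R$ is Borel, note that $\{x\mid|\Lambda_k(x)|\ge m\}$ is open for all $k,m\in\N$. So $P_{k,m}=\{x\mid|\Lambda_k(x)|=m\}$ is locally closed, and $\Lambda_k$ is locally constant on it. The condition $x\in\bigcup_{\alpha\in\Lambda_k(x)}a_\alpha N$ therefore defines a relatively closed subset of $P_{k,m}$. The set $R$ is the union of these countably many subsets.

Now let $g\in a_\tau N$, and choose $k$ with $\tau\in\Lambda_k(g)$. Put $Z'_\alpha=Z_\alpha\cap\ker q_\tau$, and call $\alpha$ \emph{exceptional} if $q_\alpha(Z'_\alpha)=1$. For exceptional $\alpha$ we have
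\[q_\tau(Z_{\alpha+1})\subsetneq q_\tau(Z_\alpha).\]
Indeed, equality would give $Z_\alpha=Z_{\alpha+1}Z'_\alpha\subset\ker q_\alpha$. We now use the count that underlies the index condition in \cite[Section 2]{AT}: a proper closed subgroup of a compact Lie group has either smaller dimension, or the same dimension and fewer components. Thus the decreasing chain of the subgroups $q_\tau(Z_\alpha)$ of $L_\tau$ drops only finitely often. Hence there are only finitely many exceptional $\alpha$.

Finally, we construct a decreasing chain of cosets $x_\alpha Z'_\alpha$ $(\alpha\le\lambda)$, starting from $x_0=g$. At limits we take the intersection, which is non-empty by compactness. If $\alpha$ is exceptional, we put $x_{\alpha+1}=x_\alpha$. Otherwise $q_\alpha(x_\alpha Z'_\alpha)$ is a coset of a non-trivial subgroup, and we choose $x_{\alpha+1}\in x_\alpha Z'_\alpha$ with $q_\alpha(x_{\alpha+1})\notin V_{\alpha,k}$. As $q_\alpha$ is constant on $x_{\alpha+1}Z'_{\alpha+1}$, all $k$-labels of $x=x_\lambda$ are exceptional, so there are finitely many. Moreover, $x\in g(Z\cap\ker q_\tau)$, so that $\tau\in\Lambda_k(x)$ and $x\in a_\tau N$. Thus $x\in R\cap gZ$.
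\end{proof}

\begin{proof}[Proof of Theorem \ref{thm transversal}]
Part (1) follows from Propositions \ref{prop embedding} and \ref{prop transversal}.

For (2), let $G$ be a compact group containing $H$. By Lemma \ref{lem metrizable}, we may assume $\kappa>\aleph_0$. Some family of $\kappa$ Lie quotients of $G$ separates the points of $H$. Since $\cf\kappa=\aleph_0$, we can divide it into countably many families of size less than $\kappa$. This gives closed normal subgroups $N'_n$ with $w(G/N'_n)<\kappa$ and $H\cap\bigcap_nN'_n=1$.

We construct closed normal subgroups $N_n$ with $w(G/N_n)<\kappa$, sets $T_n=T_nN_n$, and Borel sets $R_n$ such that
\begin{itemize}
\item $T_n/N_n$ is a transversal for $HN_n/N_n$ in $G/N_n$,
\item $N_{n+1}\subset N_n\cap N'_n$ and $T_{n+1}\subset R_n\subset T_n$.
\end{itemize}
No regularity is required of the sets $T_n$. Start with $N_0=T_0=G$.

Given $N_n$ and $T_n$, put $\lambda=2^{w(G/N_n)}$ and $Z=H\cap N_n$. Then $|G/N_n|\le\lambda$, and $\lambda<\kappa$ since $\kappa$ is a strong limit. As $H/Z$ embeds in $G/N_n$, we have $w(Z)=\kappa$. Apply Lemma \ref{lem labels} with $N=N_n$ and $Y=T_n$ to obtain $M$ and $R_n$, and put $N_{n+1}=M\cap N'_n$. Every coset $gH$ meets $T_n$, so it contains a coset of $Z$ lying in $T_n$, and therefore it meets $R_n$. Since $R_n=R_nN_{n+1}$, the set $R_n/N_{n+1}$ contains a transversal for $HN_{n+1}/N_{n+1}$. Let $T_{n+1}$ be its preimage in $G$.

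The set $T=\bigcap_nT_n=\bigcap_nR_n$ is Borel. For each $g\in G$, the set $gH\cap T_n$ is a single coset of $H\cap N_n$. These compact sets decrease, and $H\cap\bigcap_nN_n=1$. Hence $gH\cap T$ consists of exactly one point.
\end{proof}

\section{Examples and applications}

For products, the existence of a Borel cross-section can be decided factor by factor.

\begin{theorem}\label{thm products}
Let $L\le K$ and $L_i\le K_i$ $(i\in I)$ be closed subgroups of compact metrizable groups.
\begin{enumerate}
\item The group $\prod_iL_i$ has a Borel cross-section in $\prod_iK_i$ if and only if $L_i$ has a continuous cross-section in $K_i$ for all but countably many $i$.
\item Let $\kappa>\aleph_0$, and assume $\cf\kappa>\aleph_0$ or ${\rm MA}_\kappa$. Then $L^\kappa$ has a Borel transversal in $K^\kappa$ if and only if $L$ has a continuous cross-section in $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
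(1) Let $I_1$ be the set of $i$ for which there is no continuous cross-section. If $I_1$ is countable, take a Borel cross-section over $I_1$ and a continuous one over $I\setminus I_1$. Their product is Borel by Lemma \ref{lem pair}. Conversely, a Borel cross-section for the whole product gives one for the product over $I_1$, by restricting and projecting. We have $L_i\ne K_i$ for $i\in I_1$, so Proposition \ref{prop section} and Lemma \ref{lem product} show that $I_1$ is countable.

(2) A continuous cross-section for $L$ gives a closed transversal for $L^\kappa$. The converse follows from Proposition \ref{prop transversal} and Lemma \ref{lem product}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor main}]
The subgroup $\{\pm1\}$ has no continuous cross-section in the connected group $\T$, so Theorem \ref{thm products} gives the first assertion. Under the generalized continuum hypothesis, every infinite cardinal of countable cofinality is a strong limit. The second assertion now follows from Theorem \ref{thm transversal}.
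\end{proof}

\begin{example}
The subgroup $\{\pm1\}^{\beth_\omega}$ of $\T^{\beth_\omega}$ has a Borel transversal by Theorem \ref{thm transversal}, but no Borel cross-section by Theorem \ref{thm products}. So the two problems have different answers for one and the same pair.
\end{example}

\begin{example}
Consider $\{\pm1\}^{\aleph_\omega}\le\T^{\aleph_\omega}$. Under the generalized continuum hypothesis there is a Borel transversal. If Martin's axiom holds and $2^{\aleph_0}>\aleph_\omega$, there is none by Theorem \ref{thm products}(2). Both assumptions are consistent relative to ZFC \cite{Kunen}, so the existence of a Borel transversal for this pair is independent of ZFC.
\end{example}

\begin{example}
The Bohr compactification of $\R$ is $\Sigma^{\mathfrak c}$, where $\Sigma$ is the dual of the discrete group $\mathbb Q$ and $\mathfrak c=2^{\aleph_0}$. The annihilator $\widehat\Z\le\Sigma$ of $\Z$ is disconnected while $\Sigma$ is connected, so it has no continuous cross-section. Since $\cf\mathfrak c>\aleph_0$, the subgroup $\widehat\Z^{\mathfrak c}$ has neither a Borel transversal nor a Borel cross-section. The same holds for the connected subgroup $\T^{\mathfrak c}$ of ${\rm SU}(2)^{\mathfrak c}$.
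\end{example}

\begin{remark}
By Corollary \ref{cor main}, the existence of common Borel transversals proved in \cite{AT} does not extend to all compact groups, even for normal subgroups. Theorem \ref{thm transversal} leaves one case undecided: the weight $\kappa$ has countable cofinality, it is not a strong limit, and ${\rm MA}_\kappa$ fails. We do not know what happens there.
\end{remark}

\appendix

\section{Weights and Borel sets}

\subsection{Weights of compact groups}
We use the following standard facts, see \cite{HM}. An infinite compact group $G$ has $w(G)$ irreducible representations and at most $2^{w(G)}$ elements. Weight does not increase on passing to closed subgroups or quotients, and a product of $\lambda$ non-trivial compact metrizable groups has weight $\lambda+\aleph_0$.

Every irreducible representation of a closed subgroup $H$ occurs in the restriction of one of $G$. Hence some family of at most $w(H)$ Lie quotients of $G$ separates the points of $H$. In particular, $w(G)=w(H)+w(G/H)$ when $H$ is normal.

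\subsection{Borel maps}
A continuous surjection of compact metrizable spaces has a Borel right inverse, by the Kuratowski--Ryll-Nardzewski theorem \cite[Theorem 12.13]{Kechris}. The Kuratowski--Ulam theorem \cite[Theorem 8.41]{Kechris} is used above only for compact metrizable spaces. In any topological space, Borel sets have the Baire property.

\begin{lemma}\label{lem pair}
If $f\colon X\to Y$ and $g\colon X\to Y'$ are Borel and $Y'$ is second countable, then $(f,g)\colon X\to Y\times Y'$ is Borel.
\end{lemma}

\begin{proof}
If $(V_n)$ is a base of $Y'$, every open subset of $Y\times Y'$ has the form $\bigcup_nO_n\times V_n$ with $O_n$ open.
\end{proof}

\subsection{Borel sets in large products}
The next two lemmas are variants of well-known facts.

\begin{lemma}\label{lem generic}
Let $X=\prod_{i\in I}X_i$ be a product of compact metrizable spaces, and let $f$ be a Borel map from $X$ to a compact metrizable space $L$. There are a countable $S\subset I$, a dense $G_\delta$-set $E\subset\prod_{i\in S}X_i$, and a continuous $f_0\colon E\to L$ such that $f=f_0\circ p_S$ on $p_S^{-1}(E)$. We may require $S$ to contain any given countable set.
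\end{lemma}

\begin{proof}
Call an open subset of $X$ special if it is a countable union of basic open sets. Since $X$ has the countable chain condition, every open set has a dense special subset. Let $(U_n)$ be a base of $L$. By the Baire property, there are special sets $O_n$ and dense special sets $W_m$ such that $f^{-1}(U_n)$ and $O_n$ agree on $W=\bigcap_mW_m$. Let $S$ be a countable set containing all coordinates involved in these sets. Then $W=p_S^{-1}(E)$ for a dense $G_\delta$-set $E$. For $x\in W$, the condition $f(x)\in U_n$ is an open condition on $p_S(x)$. This gives $f_0$ and shows that it is continuous.
\end{proof}

\begin{lemma}\label{lem suslin}
Let $X$ be a compact Hausdorff space of weight at most $\kappa$, with $\kappa$ infinite. Every Borel subset of $X$ has the form $\bigcup_{t\in\kappa^\N}\bigcap_nC_{t|n}$ with compact sets $C_v$.
\end{lemma}

\begin{proof}
Closed sets have this form. So do open sets, being unions of $\kappa$ compact sets. The sets of this form are closed under countable unions, where the first entry of $t$ selects the member of the union. They are also closed under countable intersections, where countably many sequences are interleaved into one. A family that contains the open and the closed sets and is closed under these two operations contains all Borel sets.
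\end{proof}

\end{document}
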